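\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{xPA}{Problem I}
\newtheorem*{xPB}{Problem II}
\newtheorem*{xMR}{Main Result A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*), leftmargin=*, widest=iii}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Spectral multiplicities of interval exchange transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it Every} nonempty finite set of positive integers is the set of spectral multiplicities of a weakly mixing interval exchange transformation.
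By a theorem of Oseledets, no other set occurs for an ergodic interval exchange.
In particular, Rokhlin's problem on homogeneous spectrum has a solution in this class: multiplicity $n$ is attained by an exchange of at most $10n$ intervals.
The examples are explicit finite extensions of towers over irrational rotations with rapidly growing partial quotients.
\end{abstract}

\section{Introduction}

An {\it interval exchange} is a bijection of an interval that is a translation on each of finitely many subintervals.
It preserves Lebesgue measure.
For an ergodic finite measure preserving transformation $T$, let $\mathcal M(T)$ be the set of essential values of the spectral multiplicity function of the operator $F\mapsto F\circ T$ on the orthocomplement of the constants in $L^2$.
If $\mathcal M(T)=\{n\}$ then $T$ has {\it homogeneous spectrum of multiplicity $n$}.
The survey \cite{Da2} gives the history of the realization problem for $\mathcal M(T)$, both in general and within special classes of systems.

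Oseledets \cite{Os} proved that the multiplicity of an ergodic exchange of $d$ intervals is at most $d$, and he found an example with non-simple spectrum.
This leads to the following question.

\begin{xPA}
Which finite sets are equal to $\mathcal M(T)$ for an ergodic interval exchange $T$?
\end{xPA}

Robinson \cite{Ro} obtained interval exchanges of arbitrary finite maximal multiplicity, and Ageev \cite{Ag1} realized the finite sets that contain $1$.
To our knowledge, no ergodic interval exchange with $1\notin\mathcal M(T)$ has been known.
The first case to consider is Rokhlin's problem restricted to this class.

\begin{xPB}
Given $n>1$, is there an ergodic interval exchange with homogeneous spectrum of multiplicity $n$?
\end{xPB}

For general transformations, Rokhlin's problem was solved by Ryzhikov \cite{Ry1} and Ageev \cite{Ag2} for $n=2$, and by Ageev \cite{Ag3} for all $n$.
An explicit solution is given in \cite{Da1}.
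These works use Cartesian squares or actions of auxiliary groups, and they do not produce interval exchanges.
We answer both questions.

\begin{xMR}
\begin{itemize}
\item {\it For every nonempty finite set $E\subset\mathbb N$, there is an explicitly defined weakly mixing interval exchange $T$ with $\mathcal M(T)=E$.}
\item {\it If $E=\{n\}$ then $T$ can be chosen to exchange at most $10n$ intervals.}
\end{itemize}
\end{xMR}

By Oseledets' bound, this is a complete solution of Problem~I, and the number of intervals in the second claim is optimal up to a constant factor.

The examples are factors of finite group extensions.
The Koopman operator of an extension by a group $K$ splits into weighted operators $U_\pi$, indexed by the irreducible representations $\pi$ of $K$ (see \S2).
The multiplicity $1$ usually comes from the base, which corresponds to the trivial representation.
The last claim of the next theorem removes this obstacle: the spectrum of the base can be repeated.

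\begin{thmB}
Let $K$ be a finite group, let $K_0$ be a normal subgroup with $K/K_0$ cyclic, and let $u\in K_0$.
There are an interval exchange $T$ and a step function $\varphi$ with values in $K$ such that the following hold for irreducible representations $\pi,\pi'$ of $K$.
\begin{enumerate}
\item The extension $T_\varphi$ is weakly mixing.
\item If the functions $\tr\pi/\dim\pi$ and $\tr\pi'/\dim\pi'$ differ on $K_0$ then the maximal spectral types of $U_\pi$ and $U_{\pi'}$ are mutually singular.
\item If all eigenvalues of $\pi(u)$ are simple then $U_\pi$ has simple spectrum.
\item If $\pi$ and $\pi'$ are one-dimensional and agree on $K_0$ then $U_\pi$ and $U_{\pi'}$ are unitarily equivalent.
\end{enumerate}
In (ii)--(iv), the operator of the trivial representation is restricted to the orthocomplement of the constants.
\end{thmB}

The proof has some resemblance to the work of Danilenko and Vieprik on rank-one models of rotations \cite[\S3 and Theorem~4.6]{DV}.
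They use large partial quotients to build towers on which $t\mapsto\lambda^t$ is almost an eigenfunction.
The true eigenfunction is an infinite product over the steps of the construction, which converges because the errors are summable.
It is one-to-one because the values at step $n$ are farther apart than the sum of all later errors.
We work on the spectral circle of a transformation that has no nonconstant eigenfunctions.
At each step we take {\it all} the eigenfunctions of a periodic model, and we keep their eigenvalues farther apart than all later errors.
The separation now gives simplicity of the spectrum.
It also shows that the spectral measures are given, up to summable errors, by an infinite product of transition matrices.
These matrices depend only on absolute values of inner products, and so they do not detect the quotient $K/K_0$.

Several ingredients are borrowed.
Periodic approximations, towers of heights $h$ and $h+1$, and the use of weak limits of powers go back to Katok and Stepin \cite{KS}.
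Metabelian extensions appear in \cite{Os} and \cite{Ro}.
Computing multiplicities by intersecting orbits of characters with a subgroup is the method of \cite{GKLL} and \cite{KL}.
A phenomenon related to (iv) occurs in \cite{Ry2}, where some powers of a weakly mixing transformation with simple spectrum have homogeneous non-simple spectrum.

In \S2 we fix notation and list the standard facts that we need.
The transformation and its approximate eigenfunctions are constructed in \S3.
We prove Theorem~B in \S4 and deduce Main Result~A in \S5.

\section{Preliminaries}

\subsubsection*{Continued fractions}

Let $\alpha=[0;a_1,a_2,\dots]$.
Define $\ell_0:=1$, $\ell_1:=\alpha$ and $\ell_{n+2}:=\ell_n-a_{n+1}\ell_{n+1}$.
Then $\ell_n$ decreases to $0$ and $\ell_{n+1}/\ell_n<1/a_{n+1}$.
We put
$$
I_n:=[0,\ell_n)\ \text{ for even $n$},\qquad I_n:=[-\ell_n,0)\ \text{ for odd $n$},\qquad J_n:=I_n\cup I_{n+1}.
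$$
Let $R_n:J_n\to J_n$ be the translation by $(-1)^{n+1}\ell_{n+1}$ on $I_n$ and by $(-1)^n\ell_n$ on $I_{n+1}$.
Thus $R:=R_0$ is an irrational rotation of a circle of length $1+\alpha$.
We code its orbits by the partition $\{I_0,I_1\}$ and define words
$$
W_{-1}:=1,\qquad W_0:=0,\qquad W_{n+1}:=W_{n-1}W_n^{a_{n+1}}.
$$
The following is the Euclidean algorithm for $R$.
Claim (i) is immediate from the definitions, and (ii) follows from it by induction.

\begin{fact}\label{f1}
\begin{enumerate}
\item The intervals $R_n^rI_{n+1}$, $1\le r\le a_{n+1}$, partition $I_n\setminus I_{n+2}$.
Moreover, $R_{n+1}=R_n^{a_{n+1}+1}$ on $I_{n+1}$ and $R_{n+1}=R_n$ on $I_{n+2}$.
\item $R_n$ is the first return map of $R$ to $J_n$.
Until they return to $J_n$, the points of $I_n$ have itinerary $W_n$ and the points of $I_{n+1}$ have itinerary $W_{n-1}$.
\end{enumerate}
\end{fact}

\subsubsection*{Unitary operators}

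Let $U$ be a unitary operator on a separable Hilbert space.
We write $\mathsf P(B)$ for its spectral projection on a Borel set $B\subset\mathbb T$, and $\sigma_F$ for the spectral measure of a vector $F$.
The norm of a measure is its total variation.
We have
\begin{equation}\label{tv}
\|\sigma_F-\sigma_G\|\le(\|F\|+\|G\|)\,\|F-G\|.
\end{equation}

\begin{fact}[\cite{KS}, \cite{Ch}]\label{f2}
If the spectrum of $U$ is not simple then there are unit vectors $F_1,F_2$ such that $\dist^2(F_1,\mathcal Z)+\dist^2(F_2,\mathcal Z)\ge1$ for every cyclic subspace $\mathcal Z$.
\end{fact}

\subsubsection*{Group extensions}

Let $T$ be an invertible transformation of a finite measure space $(X,\mu)$ that preserves $\mu$.
Let $K$ be a finite group and let $\varphi:X\to K$ be measurable.
We set $T_\varphi(x,k):=(Tx,\varphi(x)k)$.
For a subgroup $L\subset K$, the same formula defines a factor $T_{\varphi,L}$ of $T_\varphi$ on $X\times K/L$.
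Given a unitary representation $\pi$ of $K$ on $\mathbb C^d$, we let
$$
(U_\pi F)(x):=\pi(\varphi(x))^{-1}F(Tx),\qquad F\in L^2(X,\mathbb C^d).
$$
The identification of $L^2(X\times K/L)$ with $L^2(X,\ell^2(K/L))$ gives the following.

\begin{fact}\label{f3}
The Koopman operator of $T_{\varphi,L}$ is the direct sum of the operators $U_\pi$, where each irreducible $\pi$ is repeated as many times as it occurs in $\ell^2(K/L)$.
\end{fact}

If $T$ exchanges $q$ intervals and $\varphi$ is constant on each of them then $T_{\varphi,L}$ is an exchange of $q\cdot\#(K/L)$ intervals.
To see this, place the copies of $X$ side by side.

\section{Towers over a rotation and their approximate eigenfunctions}

In this section and the next, $K$, $K_0$ and $u$ are as in Theorem~B.

\subsubsection*{The construction}

Choose $v\in K$ whose coset generates $K/K_0$.
Put $M:=\#K_0+1$ and $k_0:=1$.
Let $k_1=1,k_2,\dots,k_{M-1}$ be a list of all elements of $K_0$.
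On the grid $\Omega:=\{0,1\}\times\{0,\dots,M-1\}$, consider the permutations
$$
\tau_0(i,j):=(i,\,j+1\bmod M),\qquad \tau_1(i,j):=(1-i,\,j).
$$
The cycles of $\tau_0$ are the rows, which we number by $i$.
The cycles of $\tau_1$ are the columns, which we number by $j$.
Each row meets each column exactly once.

For $\epsilon=0,1$, we define $\rho_\epsilon:\Omega\to\mathbb N$ and $\varphi_\epsilon:\Omega\to K$.
These functions are equal to $1$, with the following exceptions:
\begin{gather*}
\rho_0(1,0):=2,\qquad \rho_1(0,j):=1+j,\qquad \varphi_0(i,M-1):=u,\\
\varphi_1(0,1):=v,\qquad \varphi_1(1,1):=v^{-1},\qquad \varphi_1(1,j):=k_j\ \text{ for } j\ne1.
\end{gather*}
The sum of $\rho_0$ over row $i$ is $M+i$, and the sum of $\rho_1$ over column $j$ is $2+j$.
The product of $\varphi_0$ around each row is $u$, and the product of $\varphi_1$ around column $j$ is $k_j$.

Let $\widetilde\tau_\epsilon(\omega,k):=(\tau_\epsilon\omega,\varphi_\epsilon(\omega)k)$.
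The orders of these two permutations of $\Omega\times K$ divide $2M\#K$.
We claim that
\begin{equation}\label{trans}
\text{$\widetilde\tau_0$ and $\widetilde\tau_1$ generate a transitive group.}
\end{equation}
Indeed, $\tau_0$ and $\tau_1$ generate a transitive group on $\Omega$.
Start at $(0,0)$, go along row $0$ to column $j$, go around this column, and return the same way.
This loop multiplies the second coordinate by $k_j$.
The loop $(0,0)\to(0,1)\to(1,1)\to(1,0)\to(0,0)$, made with $\tau_0,\tau_1,\tau_0^{-1},\tau_1^{-1}$, multiplies it by $v$.
The elements $k_j$ and $v$ generate $K$, and (\ref{trans}) follows.

We write $\tau_n$ and $\widetilde\tau_n$ for $\tau_{n\bmod2}$ and $\widetilde\tau_{n\bmod2}$.
Let $C_n$ be the set of numbers of the cycles of $\tau_n$, and let $s_n$ be the common length of these cycles.
For $c\in C_n$, we put $g_{n,c}:=u$ if $n$ is even and $g_{n,c}:=k_c$ if $n$ is odd.
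In both cases $g_{n,c}\in K_0$.

Starting from $H_{-1}:=2$ and $H_0:=M$, we define for $n\ge0$
\begin{equation}\label{param}
\begin{gathered}
N_n:=M(H_n+M)\,\#K,\qquad a_{n+1}:=2N_n^{16},\\
b_{n,c}:=\frac{a_{n+1}(H_n+c)}{s_n},\qquad H_{n+1}:=H_{n-1}+\sum_{c\in C_n}b_{n,c}.
\end{gathered}
\end{equation}
Every $a_n$ is divisible by $2M\#K$, and $N_{n+1}\ge2N_n^{16}$.
Let $R$ be the rotation from \S2 with these partial quotients.
We equip the space
$$
X:=\{(x,\omega,r)\mid \epsilon\in\{0,1\},\ x\in I_\epsilon,\ \omega\in\Omega,\ r\in\mathbb Z,\ 0\le r<\rho_\epsilon(\omega)\}
$$
with Lebesgue measure $\mu$, and we identify $J_0\times\Omega$ with its part $\{r=0\}$.
For $x\in I_\epsilon$, we set
$$
\begin{aligned}
T(x,\omega,r)&:=(x,\omega,r+1), & \varphi(x,\omega,r)&:=1 &&\text{if } r+1<\rho_\epsilon(\omega),\\
T(x,\omega,r)&:=(Rx,\tau_\epsilon\omega,0), & \varphi(x,\omega,r)&:=\varphi_\epsilon(\omega) &&\text{if } r+1=\rho_\epsilon(\omega).
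\end{aligned}
$$
Then $T$ is an exchange of
\begin{equation}\label{count}
q:=(2M+1)+\sum_{j=0}^{M-1}(2+j)
\end{equation}
intervals, and $\varphi$ is constant on each of them.

\subsubsection*{Rings}

A word in the letters $0,1$ acts on $\Omega\times K$ by applying $\widetilde\tau_0$ and $\widetilde\tau_1$ in the order in which the letters are read.
Since $\widetilde\tau_n^{\,a_{n+1}}$ is the identity, induction shows that
\begin{equation}\label{word}
\text{$W_n$ acts as $\widetilde\tau_n$ for every $n\ge-1$.}
\end{equation}

Fix $n\ge0$.
The first return of $T$ to $J_n\times\Omega$ partitions $X$ into Rokhlin towers.
We call the towers over $I_n\times\{\omega\}$ {\it long} and the towers over $I_{n+1}\times\{\omega\}$ {\it short}.
Their levels are intervals on which $\varphi$ is constant.

For $c\in C_n$, let $\omega$ be the point of the cycle $c$ whose other coordinate is $0$.
List the levels of the long towers over $\omega,\tau_n\omega,\dots,\tau_n^{s_n-1}\omega$, one tower after another, as $Y_0,Y_1,\dots$.
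We regard this list as cyclic.
The union of these levels is called a {\it ring} of step $n$ and is denoted by $Z_{n,c}$.
The value of $\varphi$ on $Y_t$ is denoted by $\varphi(Y_t)$.

\begin{proposition}\label{rings}
\begin{enumerate}
\item $Z_{n,c}$ has $H_n+c$ levels, each of length $\ell_n$, and $\varphi(Y_{H_n+c-1})\cdots\varphi(Y_0)=g_{n,c}$.
\item $TY_t=Y_{t+1}$ unless $Y_t$ is the top of a long tower.
In that case, $TY_t\setminus Y_{t+1}$ and $T^{-1}Y_{t+1}\setminus Y_t$ have length $\ell_{n+1}$ and lie in short towers.
\item For $c\in C_n$ and $c'\in C_{n+1}$, the set $Z_{n,c}\cap Z_{n+1,c'}$ consists of $b_{n,c}$ consecutive levels of one long tower of step $n+1$.
They are contained in consecutive levels of $Z_{n,c}$.
\item The rings of step $n+1$ cover each level of $Z_{n,c}$, except for a part of length $\ell_{n+2}$.
\item $\mu\big(X\setminus\bigcup_cZ_{n,c}\big)\to0$.
\end{enumerate}
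\end{proposition}

\begin{proof}
The formula for the product in (i) follows from (\ref{word}).
By (\ref{word}), the top of the long tower over $\omega$ is mapped onto $R_nI_n\times\{\tau_n\omega\}$, and the top of the short tower over $\omega$ is mapped onto $R_nI_{n+1}\times\{\tau_{n+1}\omega\}$.
Since $R_nI_n\setminus I_n=I_{n+1}$ and $I_n\setminus R_nI_n=R_nI_{n+1}$, we obtain (ii).

Consider the long tower of step $n+1$ over a point $\omega$.
By Fact~\ref{f1}, it first passes through the short tower of step $n$ over $\omega$.
Then it makes $a_{n+1}/s_n$ full turns around the ring of step $n$ whose cycle contains $\tau_{n+1}\omega$.
As $\omega$ runs over the cycle $c'$, the point $\tau_{n+1}\omega$ falls into each cycle $c\in C_n$ exactly once.
The short towers of step $n$ have the same heights as the long towers of step $n-1$; for $n=0$, their heights are given by $\rho_1$.
Therefore, by induction, the number of levels of $Z_{n+1,c'}$ is
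$$
(H_{n-1}+c')+\sum_{c\in C_n}b_{n,c}=H_{n+1}+c'.
$$
This proves (i) and (iii).

The uncovered part of a level in (iv) is the part that lies over $I_{n+2}$.
Finally, for $n\ge1$, the short towers of step $n$ have total measure at most $\mu(X)\ell_{n+1}/\ell_{n-1}$, which gives (v).
\end{proof}

\subsubsection*{Eigenfunctions of the periodic models}

Fix an irreducible representation $\pi$ of $K$ on $\mathbb C^d$, and write $U$ for $U_\pi$.
Let $\mathcal F_n\subset L^2(X,\mathbb C^d)$ consist of the functions that are constant on each level of each ring of step $n$ and vanish outside these rings.
Let $\Pi_n$ be the orthogonal projection onto $\mathcal F_n$.
Then $\dim\mathcal F_n\le N_n$.
Since $\ell_n\to0$, Proposition~\ref{rings}(v) shows that $\Pi_n\to I$ strongly.

We define a unitary operator $V_n$ on $\mathcal F_n$ by setting, on every ring,
$$
(V_nF)(Y_t):=\pi(\varphi(Y_t))^{-1}F(Y_{t+1}).
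$$
By Proposition~\ref{rings}(ii), we have $\|(U-V_n)F\|^2\le2(\ell_{n+1}/\ell_n)\|F\|^2$ for $F\in\mathcal F_n$.
As $V_n$ preserves $\mathcal F_n$, it follows that
\begin{equation}\label{approx}
\|(U^t-V_n^t)F\|\le|t|\,N_n^{-8}\|F\|\qquad\text{for all $F\in\mathcal F_n$ and $t\in\mathbb Z$.}
\end{equation}

The operator $V_n$ is a direct sum over the rings.
Its eigenfunctions supported on $Z_{n,c}$, with eigenvalue $z$, are the functions
\begin{equation}\label{eigen}
e(Y_t)=z^t\,\pi\big(\varphi(Y_{t-1})\cdots\varphi(Y_0)\big)\xi,\qquad\text{where }\ \pi(g_{n,c})\xi=z^{-(H_n+c)}\xi.
\end{equation}
In particular, $z^{(H_n+c)\#K}=1$.

Let $\Theta$ be the finite set of all roots of unity of order at most $M\#K$.
An eigenvalue of $V_n$ is called {\it regular} if it is not in $\Theta$.
If $z$ is an eigenvalue for two different rings $Z_{n,c}$ and $Z_{n,c'}$ then $z^{(c-c')\#K}=1$.
Thus
\begin{equation}\label{one}
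\text{a regular eigenvalue of $V_n$ belongs to only one ring.}
\end{equation}
Let $\Pi_n^\circ$ be the orthogonal projection onto the span of the eigenfunctions with regular eigenvalues.
For an eigenvalue $z$ of $V_n$, we set
$$
\Delta_n(z):=\{w\in\mathbb T\mid |w-z|<N_n^{-2}\},\qquad\varepsilon_n:=N_n^{-6}.
$$
The next proposition plays the role of the separation condition in \cite[Proposition~3.5]{DV}.

\begin{proposition}\label{sep}
\begin{enumerate}
\item Any two distinct points of the union of $\Theta$ and the spectrum of $V_n$ are at distance at least $4N_n^{-2}$.
In particular, the arcs $\Delta_n(z)$ are mutually disjoint.
\item If $V_ne=ze$ and $\|e\|=1$ then $\|e-\mathsf P(\Delta_n(z))e\|\le\varepsilon_n$.
\item If $\sigma_F$ is continuous then $\Pi_n^\circ F\to F$.
\end{enumerate}
\end{proposition}

\begin{proof}
The points in (i) are roots of unity of order at most $N_n$.
Hence their arguments differ by at least $2\pi N_n^{-2}$, and (i) follows.
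By (\ref{approx}), we have $\int|w-z|^2\,d\sigma_e(w)\le N_n^{-16}$, and Chebyshev's inequality gives (ii).

The range of $\Pi_n-\Pi_n^\circ$ has an orthonormal basis of at most $Md\,\#\Theta$ eigenfunctions with eigenvalues in $\Theta$.
For such an eigenfunction $e$, with eigenvalue $z$, claim (ii) gives
$$
|\langle F,e\rangle|\le\sigma_F(\Delta_n(z))^{1/2}+\varepsilon_n\|F\|.
$$
The right-hand side tends to $0$ because $\sigma_F$ is continuous.
Since $\Pi_nF\to F$, we obtain (iii).
\end{proof}

\section{Spectra of the weighted operators}

We now prove Theorem~B for the pair $T,\varphi$ constructed above.

\subsubsection*{Weak mixing and mutual singularity}

\begin{proposition}\label{erg}
$T_\varphi$ is ergodic.
\end{proposition}

\begin{proof}
Let $S\subset X\times K$ be an invariant set.
For $y\in\Omega\times K$, let $D_n(y)$ be the relative measure of $S$ in the interval $I_n\times\{y\}$.
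Let $A_n$ be the operator on $\ell^2(\Omega\times K)$ that averages over the cycles of $\widetilde\tau_n$.
It is an orthogonal projection, and it depends only on the parity of $n$.

For $1\le r\le a_{n+1}$, the interval $R_n^rI_{n+1}\times\{y\}$ is the image of
$$
I_{n+1}\times\{\widetilde\tau_{n+1}^{\,-1}\widetilde\tau_n^{\,1-r}y\}
$$
under a power of $T_\varphi$.
The order of $\widetilde\tau_n$ divides $a_{n+1}$, so Fact~\ref{f1}(i) yields
$$
D_n=A_n(D_{n+1}\circ\widetilde\tau_{n+1}^{\,-1})+O(1/a_{n+1}).
$$
The same formula at step $n+1$ shows that $D_{n+1}\circ\widetilde\tau_{n+1}^{\,-1}-D_{n+1}\to0$.
Hence $D_n-A_nD_{n+1}\to0$.
Therefore, for every fixed $m$,
$$
D_n-(A_nA_{n+1})^mD_{n+2m}\to0\qquad\text{as }n\to\infty.
$$
By (\ref{trans}), both $(A_0A_1)^m$ and $(A_1A_0)^m$ converge to the projection onto the constants as $m\to\infty$.
It follows that $\max D_n-\min D_n\to0$.

If $Y$ is a level of a ring of step $n$ and $k\in K$ then the relative measure of $S$ in $Y\times\{k\}$ is one of the values of $D_n$.
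The averages of $1_S$ over these sets converge to $1_S$ in $L^2$.
Thus $1_S$ is constant.
\end{proof}

\begin{proposition}\label{weak}
For each irreducible $\pi$, the operators $U_\pi^{H_n}$ converge weakly to $Q_\pi(U_\pi)$ as $n\to\infty$ along the odd numbers, where
$$
Q_\pi(z):=\frac1M\sum_{c=0}^{M-1}\frac{\overline{\tr\pi(k_c)}}{\dim\pi}\,z^{-c}.
$$
\end{proposition}

\begin{proof}
Let $n$ be odd and let $U:=U_\pi$.
On the functions supported on $Z_{n,c}$, the operator $V_n^{H_n+c}$ is the multiplication by a matrix function $\Phi_{n,c}$.
On each level of $Z_{n,c}$, this function is constant and conjugate to $\pi(k_c)^{-1}$.
We extend it by $0$ to the rest of $X$.
Then $\Phi_{n,c}$ preserves $\mathcal F_n$ and commutes there with $V_n$, and
$$
V_n^{H_n}=\sum_cV_n^{-c}\Phi_{n,c}\quad\text{on }\mathcal F_n.
$$
From (\ref{approx}), the inequality $H_n\le N_n$ and the convergence $\Pi_n\to I$, we obtain
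\begin{equation}\label{strong}
U^{H_n}-\sum_cU^{-c}\Phi_{n,c}\to0\quad\text{and}\quad U\Phi_{n,c}-\Phi_{n,c}U\to0\quad\text{strongly.}
\end{equation}

Fix $c$, and let $\Phi$ be a weak-$*$ limit point of the bounded functions $\Phi_{n,c}$.
Then $\Phi$ commutes with $U$, i.e.
$$
\Phi(Tx)=\pi(\varphi(x))\Phi(x)\pi(\varphi(x))^{-1}.
$$
Hence the function $(x,k)\mapsto\pi(k)^{-1}\Phi(x)\pi(k)$ is invariant under $T_\varphi$.
It is constant by Proposition~\ref{erg}.
Thus $\Phi$ is a constant matrix that commutes with $\pi(K)$, and so it is scalar.

By Proposition~\ref{rings}(i) and (v), we have $\mu(Z_{n,c})/\mu(X)\to1/M$.
Integrating the trace, we find that the scalar is $\overline{\tr\pi(k_c)}/(M\dim\pi)$.
It remains to substitute this into (\ref{strong}).
\end{proof}

\begin{proof}[Proof of Theorem B(i) and (ii)]
Let $z$ be an eigenvalue of some $U_\pi$.
Then $|Q_\pi(z)|=1$ by Proposition~\ref{weak}.
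The number $Q_\pi(z)$ is the mean of $M$ numbers of modulus at most $1$, so all these numbers are equal.
Since $k_0=k_1=1$, the first two of them are $1$ and $z^{-1}$.
Thus $z=1$.
Together with Fact~\ref{f3} and Proposition~\ref{erg}, this proves (i).

Let $\mathcal H_\pi$ denote $L^2(X,\mathbb C^d)$ if $\pi$ is nontrivial, and the orthocomplement of the constants if $\pi$ is trivial.
By (i), the spectrum of $U_\pi$ on $\mathcal H_\pi$ is continuous.

Suppose that the maximal spectral types on $\mathcal H_\pi$ and $\mathcal H_{\pi'}$ are not mutually singular.
Then some continuous probability measure $\sigma$ is the spectral measure of a vector in each of the two spaces.
Along the odd $n$, the functions $z^{H_n}$ converge weakly in $L^2(\sigma)$ both to $Q_\pi$ and to $Q_{\pi'}$.
So these two Laurent polynomials agree on an infinite set, and their coefficients coincide.
Since the $k_c$ exhaust $K_0$, we obtain (ii).
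\end{proof}

\subsubsection*{Simplicity of the spectrum}

\begin{proof}[Proof of Theorem B(iii)]
Let $n$ be even, so that $g_{n,c}=u$.
By (\ref{eigen}), (\ref{one}) and the assumption on $\pi(u)$, the regular eigenvalues $z_1,\dots,z_m$ of $V_n$ are simple.
Here $m\le N_n$.
Let $e_1,\dots,e_m$ be the corresponding unit eigenfunctions, and put $G_n:=e_1+\dots+e_m$.
By Proposition~\ref{sep}(i) and (ii),
$$
\|\mathsf P(\Delta_n(z_j))G_n-e_j\|\le m\varepsilon_n\qquad\text{for each }j.
$$
Hence every unit vector in the range of $\Pi_n^\circ$ lies within $N_n^{3/2}\varepsilon_n$ of the cyclic space of $G_n$.

By Proposition~\ref{sep}(iii), the distance from any fixed $F\in\mathcal H_\pi$ to this cyclic space tends to $0$ along the even $n$.
The projection onto $\mathcal H_\pi$ commutes with $U_\pi$, so the same is true with $G_n$ replaced by its projection.
Now Fact~\ref{f2} applies.
\end{proof}

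\subsubsection*{Equivalence of spectral types}

\begin{proof}[Proof of Theorem B(iv)]
All the elements $g_{n,c}$ lie in $K_0$, where $\pi$ and $\pi'$ agree.
Hence, by (\ref{eigen}), the periodic models for $\pi$ and $\pi'$ have the same eigenvalues on each ring.
Let $\Lambda_n$ be their common set of regular eigenvalues.
By (\ref{one}), each $z\in\Lambda_n$ is simple and belongs to a single ring $Z_{n,c(z)}$.
Let $e_{n,z}$ be a unit eigenfunction for $\pi$ with eigenvalue $z$, and let $\sigma_{n,z}$ be its spectral measure with respect to $U:=U_\pi$.
We mark the corresponding objects for $\pi'$ with a prime.

\smallskip
{\it Step 1: the transition matrices.}
For $z\in\Lambda_n$ and $w\in\Lambda_{n+1}$, we put
$$
p_n(z,w):=|\langle e_{n,z},e_{n+1,w}\rangle|^2.
$$
By Bessel's inequality, $\sum_wp_n(z,w)\le1$.

The function $e_{n,z}\overline{e_{n+1,w}}$ is supported on the $b_{n,c(z)}$ consecutive levels described in Proposition~\ref{rings}(iii).
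It is constant on each of them.
On passing from one level to the next, $e_{n,z}$ is multiplied by $z\pi(\varphi)$ and $e_{n+1,w}$ is multiplied by $w\pi(\varphi)$, with the same value of $\varphi$.
So the values of the product form a geometric progression with ratio $z\overline w$.
The modulus of each eigenfunction is constant on its ring.
Therefore
\begin{equation}\label{fejer}
p_n(z,w)=\frac{\ell_{n+1}}{\ell_n\,(H_n+c(z))\,(H_{n+1}+c(w))}\,\bigg|\sum_{t=0}^{b_{n,c(z)}-1}(z\overline w)^t\bigg|^2.
\end{equation}
The right-hand side is the same for $\pi$ and $\pi'$.
Thus $p_n'=p_n$.

\smallskip
{\it Step 2: the recursion.}
Put $C:=3+2\sqrt{M\#\Theta}$.
We claim that for each $z\in\Lambda_n$,
\begin{equation}\label{rec}
\bigg\|\sigma_{n,z}-\sum_{w\in\Lambda_{n+1}}p_n(z,w)\,\sigma_{n+1,w}\bigg\|\le C\varepsilon_n.
\end{equation}
Write $e:=e_{n,z}$.
By Proposition~\ref{rings}(iii) and (iv),
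$$
\|e-\Pi_{n+1}e\|=(\ell_{n+2}/\ell_n)^{1/2}\le\varepsilon_n.
$$
Let $\widehat e$ be a unit eigenfunction of $V_{n+1}$ with an eigenvalue $\theta\in\Theta$.
Since $\langle Ue,U\widehat e\rangle=\langle e,\widehat e\rangle$, inequality (\ref{approx}) gives
$$
|z-\theta|\,|\langle e,\widehat e\rangle|\le N_n^{-8}+N_{n+1}^{-8}.
$$
As $z\notin\Theta$, Proposition~\ref{sep}(i) implies that $|\langle e,\widehat e\rangle|\le\varepsilon_n$.
The range of $\Pi_{n+1}-\Pi^\circ_{n+1}$ has an orthonormal basis of at most $M\#\Theta$ such eigenfunctions.
Hence the vector $G:=\Pi_{n+1}^\circ e$ satisfies $\|e-G\|\le(1+\sqrt{M\#\Theta})\varepsilon_n$.
By (\ref{tv}),
\begin{equation}\label{first}
\|\sigma_{n,z}-\sigma_G\|\le(C-1)\varepsilon_n.
\end{equation}

Next, $G=\sum_wt_we_{n+1,w}$, where $|t_w|^2=p_n(z,w)$.
Let $f$ be a Borel function on $\mathbb T$ with $|f|\le1$.
If $w_1\ne w_2$ then the arcs $\Delta_{n+1}(w_1)$ and $\Delta_{n+1}(w_2)$ are disjoint, and Proposition~\ref{sep}(ii) gives
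$$
|\langle f(U)e_{n+1,w_1},e_{n+1,w_2}\rangle|\le2\varepsilon_{n+1}.
$$
Since $(\sum_w|t_w|)^2\le N_{n+1}$, we obtain
$$
\bigg\|\sigma_G-\sum_wp_n(z,w)\,\sigma_{n+1,w}\bigg\|\le2N_{n+1}\varepsilon_{n+1}\le\varepsilon_n.
$$
Together with (\ref{first}), this proves (\ref{rec}).

\smallskip
{\it Step 3: the infinite product.}
For $m>n$, let $p_{n,m}$ be the matrix product $p_np_{n+1}\cdots p_{m-1}$.
Its entries are nonnegative and its row sums are at most $1$.
We iterate (\ref{rec}) and use the bound $\sum_{j\ge n}\varepsilon_j\le2\varepsilon_n$ to get
$$
\bigg\|\sigma_{n,z}-\sum_{w\in\Lambda_m}p_{n,m}(z,w)\,\sigma_{m,w}\bigg\|\le2C\varepsilon_n.
$$
By Step~1, the same inequality holds for the primed measures, with the same matrix $p_{n,m}$.

Let $f$ be continuous with $|f|\le1$.
By Proposition~\ref{sep}(ii), both $\int f\,d\sigma_{m,w}$ and $\int f\,d\sigma'_{m,w}$ differ from $f(w)$ by a quantity that tends to $0$ as $m\to\infty$, uniformly in $w\in\Lambda_m$.
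Letting $m\to\infty$ and then taking the supremum over $f$, we conclude that
\begin{equation}\label{close}
\|\sigma_{n,z}-\sigma'_{n,z}\|\le4C\varepsilon_n\qquad\text{for all $n$ and $z\in\Lambda_n$.}
\end{equation}

\smallskip
{\it Step 4: conclusion.}
Let $B\subset\mathbb T\setminus\{1\}$ be a null set for the maximal spectral type of $U_{\pi'}$ on $\mathcal H_{\pi'}$.
Then $\sigma'_{n,z}(B)=0$ for all $n$ and $z$.
By (\ref{close}), we have $\|\mathsf P(B)e_{n,z}\|^2\le4C\varepsilon_n$.
Hence
$$
\|\mathsf P(B)\Pi_n^\circ\|^2\le4CN_n\varepsilon_n\to0.
$$
By Proposition~\ref{sep}(iii), the projection $\mathsf P(B)$ vanishes on $\mathcal H_\pi$.
The roles of $\pi$ and $\pi'$ can be exchanged, and neither spectral type has an atom at $1$.
So the two maximal spectral types are equivalent.
Both spectra are simple by Theorem~B(iii).
Thus the operators are unitarily equivalent.
\end{proof}

\section{Solution of Problems I and II}

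It remains to choose the group.
Let $E=\{n_1,\dots,n_r\}$, where the $n_i$ are distinct.

\begin{proposition}\label{alg}
There are a finite group $K$, a normal subgroup $K_0$ with $K/K_0\cong\mathbb Z/n_1\mathbb Z$, a subgroup $L\subset K_0$ and an element $u\in K_0$ such that the irreducible constituents of $\ell^2(K/L)$ have the following properties.
\begin{enumerate}
\item Each one-dimensional constituent occurs once.
These constituents split into classes of $n_1$ elements according to their restrictions to $K_0$.
\item If $\pi$ is a constituent with $\dim\pi>1$ then $\tr\pi$ vanishes outside $K_0$ and all eigenvalues of $\pi(u)$ are simple.
\item The set of multiplicities of the constituents of dimension greater than $1$ is $\{n_2,\dots,n_r\}$.
\end{enumerate}
If $r=1$, we can take $K=\mathbb Z/n_1\mathbb Z$ and trivial $K_0$ and $L$.
\end{proposition}

\begin{proof}
Let $\Gamma:=\prod_{i=1}^r\mathbb Z/n_i\mathbb Z$.
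We write $\Gamma_{<i}$, $\Gamma_{\le i}$ and $\Gamma_{>i}$ for the subgroups formed by the indicated coordinates.
For $2\le i\le r$, choose distinct primes $p_i\equiv1\pmod{n_i}$ with $p_i>\#\Gamma_{\le i}$.
Let $\zeta_i\in\mathbb F_{p_i}^*$ have order $n_i$.
Let $G_i$ be the additive group of all functions $\Gamma_{<i}\to\mathbb F_{p_i}$.
The group $\Gamma$ acts on $G_i$ by
$$
(\gamma\cdot f)(\beta):=\zeta_i^{\gamma_i}f(\beta-\gamma_{<i}),
$$
where $\gamma_{<i}$ is the component of $\gamma$ in $\Gamma_{<i}$.
We put $G:=\bigoplus_{i=2}^rG_i$.
Let $D\subset G$ consist of those $\chi=(\chi_2,\dots,\chi_r)$ for which every $\chi_i$ vanishes outside the point $0$.

Let $A$ be the dual group of $G$, with the dual action of $\Gamma$.
We regard $G$ as the group of characters of $A$.
We set $K:=A\rtimes\Gamma$ and $K_0:=A\rtimes\Gamma_{>1}$, and we let $L\subset A$ be the annihilator of $D$.
Then
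$$
\ell^2(K/L)=\bigoplus_{\chi\in D}\Ind_A^K\chi.
$$
The summand with $\chi=0$ is the regular representation of $\Gamma$.
It contains each character of $\Gamma$ once.
Two such characters agree on $K_0$ if and only if they agree on $\Gamma_{>1}$.

Now let $0\ne\chi\in D$, and let $i$ be the largest index with $\chi_i\ne0$.
The function $\gamma\cdot\chi_i$ is supported at the point $\gamma_{<i}$.
So $\gamma\cdot\chi\in D$ implies that $\gamma_{<i}=0$.
Conversely, if $\gamma_{<i}=0$ then $\gamma$ multiplies $\chi_i$ by $\zeta_i^{\gamma_i}$ and leaves the other components of $\chi$ unchanged.
Therefore the stabilizer of $\chi$ is $\Gamma_{>i}$, and
\begin{equation}\label{orbit}
\#(\Gamma\cdot\chi\cap D)=n_i.
\end{equation}

We use the description of the irreducible representations of a semidirect product with an Abelian normal subgroup \cite[\S8.2]{Se}.
The representation $\Ind_A^K\chi$ is the sum, over the characters $\psi$ of $\Gamma_{>i}$, of the irreducible representations
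$$
\pi_{\chi,\psi}:=\Ind_{A\rtimes\Gamma_{>i}}^K(\chi\otimes\psi).
$$
Since $\Gamma$ is Abelian, $\pi_{\chi,\psi}$ is equivalent to $\pi_{\chi',\psi'}$ if and only if $\chi'\in\Gamma\cdot\chi$ and $\psi'=\psi$.
We have $\dim\pi_{\chi,\psi}=\#\Gamma_{\le i}\ge n_1n_2>1$.
This proves (i).
By (\ref{orbit}), $\pi_{\chi,\psi}$ occurs exactly $n_i$ times in $\ell^2(K/L)$.
Every $i\in\{2,\dots,r\}$ arises from some $\chi$, and so (iii) holds.
The trace of $\pi_{\chi,\psi}$ vanishes outside the normal subgroup $A\rtimes\Gamma_{>i}$, which is contained in $K_0$.

It remains to choose $u$.
Since $(p_i-1)/n_i\ge\#\Gamma_{<i}$, there is a map $c_i:\Gamma_{<i}\to\mathbb F_{p_i}^*$ whose values lie in distinct cosets of the subgroup generated by $\zeta_i$.
We define $u\in A$ by
$$
u(f_2,\dots,f_r):=\prod_{i=2}^r\exp\bigg(\frac{2\pi\sqrt{-1}}{p_i}\sum_{\beta\in\Gamma_{<i}}c_i(\beta)f_i(\beta)\bigg).
$$
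The eigenvalues of $\pi_{\chi,\psi}(u)$ are the numbers $u(\gamma\cdot\chi)$ with $\gamma\in\Gamma_{\le i}$.
The primes are distinct, so $u(\gamma\cdot\chi)$ determines its $i$-th factor.
Hence it determines the element $\chi_i(0)\,\zeta_i^{\gamma_i}c_i(\gamma_{<i})$ of $\mathbb F_{p_i}^*$, and this element determines $\gamma$.
Thus the eigenvalues are distinct, and (ii) is proved.
\end{proof}

\begin{proof}[Proof of Main Result A]
Take $K$, $K_0$, $L$ and $u$ from Proposition~\ref{alg}, and take $T$ and $\varphi$ from Theorem~B.
Then $T_{\varphi,L}$ is an interval exchange.
It is weakly mixing because it is a factor of $T_\varphi$.
By Fact~\ref{f3}, the orthocomplement of the constants is the direct sum of the nonzero spaces $\mathcal H_\pi$, where $\pi$ runs over the constituents of $\ell^2(K/L)$ with their multiplicities.
By Theorem~B(iii) and Proposition~\ref{alg}(ii), the spectrum on each $\mathcal H_\pi$ is simple.

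Let $\pi$ be a constituent with $\dim\pi>1$, and let $\pi'$ be any constituent not equivalent to it.
We check that their normalized traces differ on $K_0$.
If $\dim\pi'=1$, they differ at $u$, because $|\tr\pi(u)|<\dim\pi$.
If $\dim\pi'>1$ then both traces vanish outside $K_0$, and the traces of inequivalent irreducible representations are not proportional.
Hence, by Theorem~B(ii), the spectral type of $U_\pi$ is singular to those of all other constituents.
By Proposition~\ref{alg}(iii), the constituents of dimension greater than $1$ contribute exactly the multiplicities $n_2,\dots,n_r$.

Now consider the one-dimensional constituents.
By Theorem~B(iv), the $n_1$ operators in one class are unitarily equivalent.
By Theorem~B(ii), different classes have mutually singular spectral types.
So each class contributes the multiplicity $n_1$.
Thus $\mathcal M(T_{\varphi,L})=E$.

If $E=\{n\}$ then $\#K=n$ and $M=2$.
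In this case (\ref{count}) gives $q=10$, and $T_\varphi$ exchanges $10n$ intervals.
\end{proof}

\begin{remark}
The rotation number in (\ref{param}) is Liouville, and the examples are exceptional in their parameter spaces: almost every irreducible interval exchange has simple spectrum \cite{Ve}.
We have not determined the least number of intervals needed to realize a given set $E$.
For $E=\{n\}$, it lies between $n$ and $10n$.
\end{remark}

\end{document}
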